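\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\mF}{\mathbb{F}}
\DeclareMathOperator{\WL}{WL}
\newcommand{\dimwl}{\dim_{\scriptscriptstyle\WL}}

\begin{document}

\title[The Weisfeiler-Leman dimension of Fon-Der-Flaass graphs]{Fon-Der-Flaass graphs from Desarguesian planes have small Weisfeiler-Leman dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 2023, Cai, Guo, Gavrilyuk, and Ponomarenko found, for infinitely many~$n$, a family of $n^{\Omega(n^{2/3})}$ strongly regular $n$-vertex Fon-Der-Flaass graphs with the same parameters and Weisfeiler-Leman dimension at most~$4$. We give a short elementary proof of their theorem. It applies to every Fon-Der-Flaass graph constructed from Desarguesian affine planes of order at least~$3$, and raises the number of graphs to~$n^{\Omega(n)}$.
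\end{abstract}

\maketitle

\section{Introduction}

A graph on $n$ vertices is \emph{strongly regular} with \emph{parameters} $(n,k,\lambda,\mu)$ if it is $k$-regular, any two adjacent vertices have $\lambda$ common neighbors, and any two distinct nonadjacent vertices have $\mu$ common neighbors; see~\cite{BVM} for the general theory. The $2$-dimensional Weisfeiler-Leman algorithm does not distinguish between strongly regular graphs with equal parameters. So one asks how large the dimension of the algorithm must be to identify such a graph~$X$. The least sufficient value is the Weisfeiler-Leman dimension $\dimwl(X)$, see Section~\ref{sec:wl}.

In the worst case, this dimension is of order $\log n$, as was shown recently by Dbouk, Germany, Mouawad, and Najem~\cite{DGMN} and by Novotn\'y~\cite{Nov}. On the other hand, it can stay bounded on a very large family. Cai, Guo, Gavrilyuk, and Ponomarenko \cite[Theorem~1.1]{CGGP} proved that if $q$ is a sufficiently large power of~$2$, then there are $q^{\Omega(q^2)}$ pairwise nonisomorphic strongly regular graphs of dimension at most~$4$ with parameters
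\begin{equation}\label{eq:par}
(n,k,\lambda,\mu)=(q^2(q+2),\,q(q+1),\,q,\,q).
\end{equation}
Their graphs are special members of the family that Fon-Der-Flaass~\cite{FDF} constructed from affine planes of order~$q$, by a method going back to Wallis~\cite{Wal}; the construction is recalled in Section~\ref{sec:fdf}. Our aim is to give a simpler proof of this result. The simplification comes from the fact that no special choice of graphs is needed.

\begin{theorem}\label{thm:main}
Let $q\ge 3$ be a prime power, and let $\fF_q$ be a set of representatives of the isomorphism classes of Fon-Der-Flaass graphs constructed from Desarguesian affine planes of order~$q$. Then every $X\in\fF_q$ is strongly regular with parameters~\eqref{eq:par}, and
\begin{equation}\label{eq:main}
\dimwl(X)\le 4\quad\text{and}\quad
|\fF_q|\ge\frac{(q!)^{(q+2)(q-3)/2}}{(q+2)!}=q^{(1/2-o(1))q^3}.
\end{equation}
\end{theorem}

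Taking $q$ to be a power of $2$ gives the theorem of~\cite{CGGP}, and the graphs constructed there are among those covered by Theorem~\ref{thm:main}. It was asked in~\cite{CGGP} whether almost all Fon-Der-Flaass graphs constructed from a fixed plane have bounded dimension. For Desarguesian planes, the answer is thus affirmative, with ``all'' in place of ``almost all''. Some restriction on the underlying designs is to be expected: the graphs of logarithmic dimension in~\cite{DGMN} come from a version of the same construction with binary affine spaces instead of planes.

The vertex set of a Fon-Der-Flaass graph is a disjoint union of $q+2$ affine planes, called fibers. The main effort in~\cite{CGGP} goes into making the fibers distinguishable from one another. A hyperoval is used to produce a graph satisfying the $4$-condition, this graph is switched along a path of fibers, and the path is recovered by estimating the numbers of edges in common neighborhoods. The theory of coherent configurations then completes the argument.

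We use none of these tools, and rely on two observations instead. First, in every such graph the partition into fibers is described by a formula with four variables (Lemma~\ref{lem:fibers}). Second, the fibers need not be distinguished in advance. The fibers other than a given one correspond to the directions in its plane, so they become distinguished as that plane is generated by drawing lines. A triangle and one more point generate a finite Desarguesian plane, and three suitably chosen vertices of the graph supply both (Theorem~\ref{thm:three}).

Several ingredients are not new. Lemma~\ref{lem:dim} is a form of the folklore individualization argument, cf.\ \cite[Lemma~2.4]{Nov}. Statements (2) and (3) of Lemma~\ref{lem:fibers} underlie the strong regularity proved in~\cite{FDF} and are essentially \cite[Lemma~4.1]{CGGP}. Drawing lines inside a fiber and then passing to the whole graph is the method of \cite[Theorem~4.2]{CGGP}, where the fibers are assumed to be distinguished already. The plane is generated by von Staudt's classical construction of products. For earlier counts of isomorphism classes, see \cite{FDF} and \cite[Proposition~3.5]{Muz}. All that we need is proved below, apart from the standard logical description of the Weisfeiler-Leman algorithm (Theorem~\ref{thm:cfi}).

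\section{The Weisfeiler-Leman dimension of a graph}\label{sec:wl}

\subsection{Notation}
Graphs are finite, simple, and undirected. Let $X$ be a graph with vertex set~$V$. We write $u\sim v$ if $u$ and $v$ are adjacent, and $N(u)$ for the neighborhood of~$u$. We write $u\approx v$ if $u=v$ or some vertex other than $u$ and $v$ is adjacent to all common neighbors of $u$ and~$v$. For $S\subseteq V$, put
$$
N(S)=\{u\colon u\sim v\text{ for some }v\in S\},\qquad
F(S)=\{u\colon u\approx v\text{ for some }v\in S\}.
$$

\subsection{The algorithm}
For $m\ge 2$, the $m$-dimensional Weisfeiler-Leman algorithm first colors each $m$-tuple of vertices by the equalities and adjacencies among its entries. In each subsequent step, it appends to the color of a tuple the multiset, over all $v\in V$, of the lists of colors of the $m$ tuples obtained by replacing one entry with~$v$. Two graphs are \emph{$\WL_m$-equivalent} if they have the same multiset of colors at every step. The \emph{Weisfeiler-Leman dimension} $\dimwl(X)$ is the least $m$ such that $X$ is $\WL_m$-equivalent only to graphs isomorphic to it (for $m=1$, the algorithm is color refinement).

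We consider first-order formulas in the symbols $=$ and $\sim$, in which a variable may be quantified more than once. The following is a special case of \cite[Theorem~5.2]{CFI}.

\begin{theorem}\label{thm:cfi}
Any two $\WL_m$-equivalent graphs satisfy the same first-order sentences with at most $m+1$ variables.
\end{theorem}

\subsection{Constructible sets}
Fix vertices $\alpha,\beta,\gamma$ of~$X$. A subset of $V$ is said to be \emph{constructible} (from $\alpha,\beta,\gamma$) if it can be obtained from $\{\alpha\}$, $\{\beta\}$, $\{\gamma\}$ by repeatedly taking intersections and applying $N$ and~$F$. A vertex $v$ is constructible if $\{v\}$ is.

\begin{lemma}\label{lem:dim}
If all vertices of $X$ are constructible from some three vertices, then $\dimwl(X)\le 4$.
\end{lemma}

\begin{proof}
We use the five variables $a,b,c,x,y$, and denote by $\varphi'$ the formula $\varphi$ with $x$ and $y$ interchanged throughout. The relation $x\approx y$ abbreviates the formula
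$$
x=y\ \vee\ \exists a\,\bigl(a\ne x\wedge a\ne y\wedge\forall b\,((b\sim x\wedge b\sim y)\to b\sim a)\bigr),
$$
whose only free variables are $x$ and~$y$. Every constructible set $S$ is defined by a formula $\varphi_S(a,b,c,x)$ in these five variables, with $a,b,c$ interpreted as $\alpha,\beta,\gamma$. Indeed, we start with $x=a$, $x=b$, $x=c$, and define $S\cap T$, $N(S)$, and $F(S)$ by
$$
\varphi_S\wedge\varphi_T,\qquad \exists y\,(x\sim y\wedge\varphi'_S),\qquad \exists y\,(x\approx y\wedge\varphi'_S).
$$

Write $\varphi_v$ for $\varphi_{\{v\}}$. For $u,v\in V$, let $\theta_{uv}$ be that one of the formulas $x=y$, $x\sim y$, and $(x\ne y\wedge x\not\sim y)$ which holds for the pair $(u,v)$. Then $X$ satisfies the sentence
$$
\exists a\,\exists b\,\exists c\,\Bigl(\forall x\bigvee_{v}\varphi_v\ \wedge\ \bigwedge_{v}\exists x\,\varphi_v\ \wedge\ \bigwedge_{u,v}\forall x\,\forall y\,\bigl((\varphi_u\wedge\varphi'_v)\to\theta_{uv}\bigr)\Bigr).
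$$
In any graph satisfying it, for suitable $a,b,c$, each $\varphi_v$ holds for exactly one vertex, and sending $v$ to this vertex is an isomorphism from~$X$ onto that graph. It remains to apply Theorem~\ref{thm:cfi} with $m=4$.
\end{proof}

\section{Fon-Der-Flaass graphs from affine planes}\label{sec:fdf}

\subsection{The construction}
Let $q\ge 3$ and $I=\{1,\ldots,q+2\}$. Take affine planes of order $q$ with pairwise disjoint point sets $\Delta_i$, $i\in I$, called \emph{fibers}. For each $i$, label the $q+1$ parallel classes of the plane $\Delta_i$ as $\cL_{ij}$, $j\in I\setminus\{i\}$, in any order. Finally, for all $i\ne j$ choose bijections $\sigma_{ij}\colon\cL_{ij}\to\cL_{ji}$ such that $\sigma_{ji}=\sigma_{ij}^{-1}$.

The \emph{Fon-Der-Flaass graph} $X$ defined by these data \cite[Construction~1]{FDF} has vertex set $V=\Delta_1\cup\dots\cup\Delta_{q+2}$. For all $i\ne j$ and $\ell\in\cL_{ij}$, each point of the line $\ell$ is joined to each point of the line $\sigma_{ij}(\ell)$, and there are no other edges.

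\begin{lemma}\label{lem:fibers}
For any Fon-Der-Flaass graph $X$, the following statements hold:
\begin{enumerate}
\item no fiber contains an edge, and for $i\ne j$ the sets $N(v)\cap\Delta_i$, $v\in\Delta_j$, are exactly the lines of~$\cL_{ij}$;
\item two vertices from different fibers have exactly one common neighbor in each of the other $q$ fibers;
\item if $u$ and $v$ are distinct points of a line $\ell\in\cL_{ij}$, then $N(u)\cap N(v)=\sigma_{ij}(\ell)$;
\item $u\approx v$ if and only if $u$ and $v$ lie in the same fiber.
\end{enumerate}
In particular, $X$ is strongly regular with parameters~\eqref{eq:par}, and $F(S)$ is the union of the fibers meeting~$S$.
\end{lemma}

\begin{proof}
Statement (1) is immediate from the definition. It implies (2), because nonparallel lines meet in exactly one point. In (3), for each $k\ne i$ the neighborhoods of $u$ and $v$ in $\Delta_k$ are lines of $\cL_{ki}$. They coincide if $u$ and $v$ are on a common line of $\cL_{ik}$, that is, if $k=j$, and are disjoint otherwise.

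To prove (4), let $u\ne v$. If they lie in the same fiber, then by (3) a third point of the line through them is adjacent to all their common neighbors. Now let them lie in different fibers, and suppose that a vertex $w\ne u,v$ is adjacent to all of $C=N(u)\cap N(v)$. By (2), the set $C$ meets each of the other $q$ fibers. So by (1), $w$ lies in the fiber of $u$ or of $v$, say of~$u$. But then $C\subseteq N(u)\cap N(w)$ is contained in a single fiber by (3), a contradiction.
\end{proof}

\subsection{Three vertices suffice}

\begin{theorem}\label{thm:three}
Let $X$ be a Fon-Der-Flaass graph in which the plane $\Delta_1$ is Desarguesian. Then all vertices of $X$ are constructible from some three vertices.
\end{theorem}

\begin{proof}
Take nonadjacent vertices $o\in\Delta_1$ and $\delta\in\Delta_4$, and let $\beta\in\Delta_2$ and $\gamma\in\Delta_3$ be common neighbors of $o$ and~$\delta$. The neighborhoods $\ell_\beta,\ell_\gamma,\ell_\delta$ of $\beta,\gamma,\delta$ in $\Delta_1$ are pairwise nonparallel lines. The first two pass through $o$ and the third does not. Hence we can identify the plane $\Delta_1$ with $\mF_q^2$ so that $o=(0,0)$ and
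$$
\ell_\beta=\{(s,t)\colon t=0\},\quad \ell_\gamma=\{(s,t)\colon s=0\},\quad \ell_\delta=\{(s,t)\colon s+t=1\}.
$$
Let $\omega$ generate the multiplicative group of $\mF_q$, and put $\alpha=(\omega,-\omega)\in\Delta_1$. We show that every vertex is constructible from $\alpha,\beta,\gamma$.

The fiber $\Delta_1=F(\{\alpha\})$ is constructible. Below, points and lines are those of $\Delta_1$. We refer to the parallel class $\cL_{1j}$ as a \emph{direction}, and call it constructible if the fiber $\Delta_j$ is. Lemma~\ref{lem:fibers} gives three rules.
\begin{itemize}
\item[(R1)] The line through a constructible point $u$ in a constructible direction $\cL_{1j}$ is constructible: it equals $N(N(u)\cap\Delta_j)\cap\Delta_1$.
\item[(R2)] The direction of the line through two distinct constructible points $u,v$ is constructible: the corresponding fiber is $F(N(u)\cap N(v))$.
\item[(R3)] If $u,v$ are constructible vertices from different fibers, then their common neighbor in any other constructible fiber $\Delta_j$ is constructible: it is the only element of $N(u)\cap N(v)\cap\Delta_j$.
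\end{itemize}

\emph{The triangle.} The axes $\ell_\beta$ and $\ell_\gamma$, their intersection $o$, and their directions (given by the fibers of $\beta$ and $\gamma$) are constructible. The line through $o$ and $\alpha$ is parallel to $\ell_\delta$, so $\Delta_4$ is constructible by~(R2). By (R3) so is $\delta$, the common neighbor of $\beta$ and $\gamma$ in~$\Delta_4$. Hence so are the line $\ell_\delta$ and the points $(1,0)$ and $(0,1)$ at which it meets the axes.

\emph{The plane.} The line through $\alpha$ parallel to $\ell_\gamma$ meets $\ell_\beta$ at $(\omega,0)$. So this point is constructible by (R1), and the direction $d$ of the line through $(0,1)$ and $(\omega,0)$ is constructible by~(R2). Now the line through $(t,0)$ parallel to $\ell_\delta$ meets $\ell_\gamma$ at $(0,t)$, and the line through $(0,t)$ in the direction $d$ meets $\ell_\beta$ at $(\omega t,0)$. By (R1), we obtain one after another the points
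$$
(1,0),\ (0,1),\ (\omega,0),\ (0,\omega),\ (\omega^2,0),\ (0,\omega^2),\ \ldots
$$
Together with $o$, these exhaust both axes. Drawing parallels to the axes, we obtain every point of~$\Delta_1$. By (R2), all fibers are then constructible.

\emph{The other vertices.} Let $u$ and $v$ be adjacent vertices outside $\Delta_1$, with $u$ constructible. Then $v$ is a common neighbor of $u$ and a point of $\Delta_1$, and so is constructible by~(R3). The subgraph induced by $V\setminus\Delta_1$ is connected by statements (1) and (2) of Lemma~\ref{lem:fibers}, and it contains~$\beta$. Thus all its vertices are constructible.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The parameters are given by Lemma~\ref{lem:fibers}, and the first inequality in~\eqref{eq:main} follows from Theorem~\ref{thm:three} and Lemma~\ref{lem:dim}.

To prove the second one, fix the Desarguesian planes $\Delta_i$ and the labels $\cL_{ij}$, and let the bijections $\sigma_{ij}$, $i<j$, vary. This gives $(q!)^{(q+1)(q+2)/2}$ distinct graphs on~$V$. Let $f$ be a permutation of $V$ that is an isomorphism between some two of them. By Lemma~\ref{lem:fibers}(4), there is a permutation $\pi$ of $I$ such that $f(\Delta_i)=\Delta_{\pi(i)}$ for all~$i$. By Lemma~\ref{lem:fibers}(1), $f$ takes the lines of $\cL_{ij}$ to the lines of $\cL_{\pi(i)\pi(j)}$. The restriction of $f$ to a fiber is determined by its action on two parallel classes, since each point is the intersection of a line from one class with a line from the other. So there are at most
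$$
(q+2)!\,(q!)^{2(q+2)}
$$
such permutations $f$ altogether, and no isomorphism class contains more than this number of our graphs. Consequently,
$$
|\fF_q|\ge\frac{(q!)^{(q+1)(q+2)/2}}{(q+2)!\,(q!)^{2(q+2)}}=\frac{(q!)^{(q+2)(q-3)/2}}{(q+2)!}.
$$
Since $q!=q^{(1-o(1))q}$, the right-hand side is $q^{(1/2-o(1))q^3}$, as required.\qed

\end{document}
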